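\documentclass[oneside,reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand\ep{\epsilon}
\newcommand\Reals{\mathbb R}
\newcommand\N{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand{\df}[1]{[\![#1]\!]}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}
\title[Coupling of underdominant clines]{Coupling of underdominant clines by diffusion and recombination in a multilocus hybrid zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate a system of reaction-diffusion equations for the gamete frequencies in a hybrid zone on the real line. Selection acts against heterozygotes at finitely many recombining, diallelic loci, and each locus on its own supports a cline that can be located anywhere. It has long been predicted that linkage disequilibrium pulls such clines together. We prove this prediction for sufficiently strong recombination. If the two homozygotes at each locus are equally fit, then all clines merge, and the solution converges to a stationary multilocus cline which is unique up to translation. The number of loci, the selection coefficients, and the linkage map are arbitrary, no quasi-linkage-equilibrium approximation is made, and the required strength of recombination does not depend on the initial distances between the clines. We also determine, to leading order, the selective advantage that an allele needs in order to escape from a hybrid zone formed by exchangeable loci.
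\end{abstract}
\maketitle

\section{Introduction}
A hybrid zone is a narrow region in which two genetically distinct populations meet and interbreed. Many hybrid zones are thought to be maintained by a balance between dispersal and selection against hybrids, so that nothing in the environment fixes their position. Nevertheless, the clines at different loci are typically found at the same place \cite{BH}. Their coincidence matters for speciation, because it combines many weak barriers to gene flow into a strong one \cite{BdC,Bierne}.

For a single locus the theory is classical. Bazykin \cite{Baz} found the cline maintained by diffusion and underdominance, i.e., selection against heterozygotes, and Barton \cite{B79} described how it moves under perturbations. Convergence to this cline follows from the work of Fife and McLeod \cite{FM}. With several loci, dispersal generates linkage disequilibrium wherever clines overlap, and selection at one locus then acts on the others. Slatkin \cite{Sl} and Barton \cite{B83} inferred from numerical and formal calculations that clines therefore attract each other.

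The closest rigorous work is that of Alfaro, Griette, Roze, and Sarels \cite{AGRS}. They considered two identical underdominant loci, replaced the linkage disequilibrium by its quasi-linkage-equilibrium approximation, and assumed that the two clines already coincide. For the resulting scalar equation they obtained a stable standing wave and, under slightly asymmetric selection, a traveling front. That separated clines come to coincide is illustrated there by simulations; to our knowledge it has not been proved, even for two loci or for the approximate model. These authors also ask when an asymmetric incompatibility can escape from a zone in which several incompatibilities segregate.

Here we prove the coupling of clines for strong recombination, in the full model and for any number of loci with unequal effects (Theorem \ref{thm:main}). We answer the question about escape if the other loci are exchangeable (Theorem \ref{thm:escape}). If $\rho$ is the strength of recombination, two clines at distance $d$ approach each other at a speed of order $\rho^{-1}e^{-kd}$. The error $O(\rho^{-2})$ of an ordinary perturbation expansion exceeds this as soon as $d\gg\log\rho$. Thus, for fixed $\rho$, a global result requires errors that are small relative to exponentially small tails.

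The idea that supplies them is due to Su, Lam, and B\"urger \cite{SLB}, who treated a different problem: two loci under spatially varying directional selection in a bounded habitat. They divided the linkage disequilibrium by the heterozygosity $p(1-p)$ and controlled the quotient by the Harnack-type bound $|\nabla p|\le Cp(1-p)$. This makes strong recombination a small perturbation up to the boundary of the state space. In a hybrid zone, the tails of the clines play the role of that boundary. We divide each disequilibrium by the product of the heterozygosities of all loci involved. On the line the gradient bound is false in general, but we recover it, with an asymptotically exact constant, up to an error that decays exponentially in time.

Section \ref{sec:model} sets up the model, and Section \ref{sec:prelim} contains auxiliary results on scalar equations. The coupling theorem is stated and proved in Section \ref{sec:sym}. There we locate the clines by orthogonality conditions, as is customary for weakly interacting fronts \cite{CP,Ei}, and compare a group of nearby clines with its mirror image to show that it cannot propel itself. Section \ref{sec:asym} deals with escape, and Section \ref{sec:disc} with limitations and open questions.

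\section{Model}\label{sec:model}
A diploid, randomly mating population occupies the line $\Reals$ and disperses by diffusion with coefficient one. The set of loci is $\N=\{1,\dots,L\}$, where $L\ge2$, and each locus has the alleles $0$ and $1$. Let $u_g(x,t)$ be the frequency of the gamete $g\in\{0,1\}^L$, and put
\[
 p_i=\sum_g g_iu_g\,,\qquad v_i=p_i(1-p_i)\,,\qquad m_i=1-2p_i\,.
\]
We refer to $v_i$ as the heterozygosity. A prime denotes a spatial derivative, and $\Box=\partial_t-\partial_x^2$.

\subsection{Evolutionary equations}
The genotypes $00$, $01$, $11$ at locus $i$ contribute $0$, $s_i-S_i$, $2s_i$ to Malthusian fitness, and the contributions of the loci add. With $k_i=\sqrt{S_i}$ and $\alpha_i=s_i-k_i^2m_i$, the gamete frequencies obey (cf.\ \cite{B83,AGRS,SLB})
\begin{equation}\label{eq:u}
 \Box u_g=u_g\sum_{i\in\N}\alpha_i(g_i-p_i)+\rho\sum_{J\subseteq\N}\gamma_J\bigl(u_g^Ju_g^{\N\setminus J}-u_g\bigr)\quad\text{in }\Reals\times(0,\infty)\,.
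\end{equation}
Here $u_g^J$ is the total frequency of the gametes that agree with $g$ on $J$. The constants $\gamma_J\ge0$ describe the linkage map. We say that $J$ splits $I$ if $I\cap J$ and $I\setminus J$ are nonempty, and denote by $r_I$ the sum of $\gamma_J$ over these $J$. Thus, $\rho r_{ij}$ is the recombination rate between loci $i$ and $j$. Throughout, $\ep=1/\rho$.

The simplex of probability vectors is convex and invariant under the reaction terms. Hence, measurable initial data in the simplex generate a unique bounded global solution. It stays in the simplex and, for fixed $\rho$, each of its derivatives is bounded for $t\ge t_0>0$.

\subsection{Allele frequencies and linkage disequilibria}
As in \cite{BT}, we use the central moments
\[
 D_I=\sum_gu_g\prod_{i\in I}(g_i-p_i)\,,\qquad I\subseteq\N\,.
\]
Then $D_\emptyset=1$, $D_{\{i\}}=0$, and $u$ is a polynomial in the $p_i$ and $D_I$. From \eqref{eq:u} we get
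\begin{equation}\label{eq:p}
 \Box p_i=\alpha_iv_i+f_i\,,\qquad f_i=\sum_{j\ne i}\alpha_jD_{ij}\,,
\end{equation}
and, for $|I|\ge2$,
\begin{equation}\label{eq:D}
\begin{split}
 (\Box+\rho r_I)D_I=H_I:={}&\sum_{i,j\in I,\,i\ne j}p_i'p_j'D_{I\setminus\{i,j\}}
 +\sum_{i\in I}\bigl(2p_i'D_{I\setminus i}'+\alpha_im_iD_I-f_iD_{I\setminus i}\bigr)\\
 &+\sum_{l\notin I}\alpha_lD_{I\cup l}+\rho\sum_{J\text{ splits }I}\gamma_JD_{I\cap J}D_{I\setminus J}\,,
\end{split}
\end{equation}
where the first sum runs over ordered pairs. To verify \eqref{eq:D}, use $\Box(ab)=a\Box b+b\Box a-2a'b'$ and the identities
\[
 (g_i-p_i)^2=v_i+m_i(g_i-p_i)\,,\qquad \sum_gu_g'\prod_{j\in J}(g_j-p_j)=D_J'+\sum_{j\in J}p_j'D_{J\setminus j}\,.
\]
In particular,
\begin{equation}\label{eq:Hij}
 H_{ij}=2p_i'p_j'+(\alpha_im_i+\alpha_jm_j)D_{ij}+\sum_{l\ne i,j}\alpha_lD_{ijl}\,.
\end{equation}

\subsection{Assumptions on selection and initial data}
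We keep $L$, the $S_i$, the $\gamma_J$, and a number $\bar\sigma\ge0$ fixed, and always assume

\smallskip
\noindent{\bf (A)} $S_i>0$, $r_{ij}>0$, and $|s_i|\le\bar\sigma\ep$ for all $i\ne j$.
\smallskip

\noindent The letters $C$ and $c$, and the symbol $O(\cdot)$, stand for positive constants that may depend on these fixed quantities, but not on small $\ep$ or on the solution. Because $|D_I|\le2v_i$ for $i\in I$, we have
\begin{equation}\label{eq:percap}
 |f_i|+|\Box p_i|\le Cv_i\,.
\end{equation}
For $\delta\in(0,\frac12)$, we consider the following class of initial data.

\smallskip
\noindent{\bf (F$_\delta$)} For every $i$ there is $a_i\in\Reals$ such that $p_i(x,0)\le\frac12-\delta$ for $x<a_i-1/\delta$ and $p_i(x,0)\ge\frac12+\delta$ for $x>a_i+1/\delta$.
\smallskip

\noindent No condition is placed on the positions $a_i$ or on the initial linkage disequilibria.

\section{Preliminaries}\label{sec:prelim}
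\subsection{One-locus theory}
In this subsection and the next we omit the index $i$. The equation
\begin{equation}\label{eq:q}
 \Box q=k^2(2q-1)q(1-q)
\end{equation}
has the cline $\phi(y)=1/(1+e^{-ky})$, which satisfies
\[
 \phi'=k\phi(1-\phi)\,,\quad \phi''=k(1-2\phi)\phi'\,,\quad \tfrac k4e^{-k|y|}\le\phi'\le ke^{-k|y|}\,,\quad \int(\phi')^2=\tfrac k6\,.
\]
We use two results of Fife and McLeod \cite[Theorem 3.1 and Lemma 4.2]{FM} on solutions of \eqref{eq:q} with values in $[0,1]$. If $\limsup_{x\to-\infty}q(x,0)<\frac12<\liminf_{x\to\infty}q(x,0)$, then $q(\cdot,t)$ converges uniformly to a translate of $\phi$. Moreover, $\phi$ is Lyapunov stable in the supremum norm.

\begin{lemma}\label{lem:FM}
Given $\delta$ and $\eta_1>0$, there is $T\ge2$ such that every solution of \eqref{eq:q} with initial datum as in {\rm(F$_\delta$)} satisfies $\inf_\xi\|q(\cdot,T)-\phi(\cdot-\xi)\|_\infty\le\eta_1$.
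\end{lemma}

\begin{proof}
We may take $a_i=0$. Choose $\eta_2$ so that solutions within $2\eta_2$ of a translate of $\phi$ remain within $\eta_1$ of it. All solutions in question lie between the two that start from the smallest and the largest datum allowed by (F$_\delta$), and these two converge to translates of $\phi$. Hence, there are $T_1\ge2$ and $M$ such that, for $t\ge T_1$, any two solutions lying between them differ by at most $\eta_2$ on $|x|\ge M$.

The closure of the set of profiles $q(\cdot,1)$ is compact for locally uniform convergence. Each of its elements generates a solution that lies between the two extreme ones and is within $\eta_2$ of a translate of $\phi$ at some time $t\ge T_1$. By continuous dependence on $[-M,M]$, the solutions generated by neighboring elements are within $2\eta_2$ of this translate at the same time. A finite subcover yields $T$.
\end{proof}

For $0\le\nu\le1$, let $\psi(y)=\phi'(y)/\cosh(\nu y)$.

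\begin{lemma}\label{lem:static}
Let $p\in C^1(\Reals;[0,1])$ and $p(x_0)=\frac12$, and let $z=p'-kp(1-p)$ have sufficiently small supremum norm. Then $x_0$ is the only point where $p=\frac12$, and
\begin{equation}\label{eq:static}
 |p(x)-\phi(x-x_0)|\le2\Bigl|\int_{x_0}^xe^{-k|x-y|/2}|z(y)|\,dy\Bigr|\,.
\end{equation}
The function $\Xi(a)=\int\psi(y)\bigl(p(y+a)-\frac12\bigr)dy$ has a unique zero $\xi$. Uniformly in $\nu$, we have $|\xi-x_0|\le C\|z\|_\infty$ and $|\Xi(a)|\ge c\min\{1,|a-\xi|\}$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Since $p'>0$ wherever $p=\frac12$, the function $p-\frac12$ has the sign of $x$. The difference $w=p-\phi$ solves $w'=k(1-p-\phi)w+z$ and $w(0)=0$. For $x>0$ we have $1-p-\phi\le-\frac12+(1-\phi)$, and $\int_0^\infty k(1-\phi)=\log2$. This gives \eqref{eq:static}; the case $x<0$ is symmetric. Hence, $\|w\|_{C^1}\le C\|z\|_\infty$. For $p=\phi$, the function $\Xi$ is odd and increasing, with $\Xi'\ge c$ on $[-1,1]$. The remaining claims follow by perturbation.
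\end{proof}

\subsection{Weighted estimates for linear equations}
We call a positive function $V(x,t)$ \emph{moderate} if, for some $M$,
\begin{equation}\label{eq:moderate}
 V(y,\tau)\le e^{M(1+|x-y|+t-\tau)}V(x,t)\quad\text{for all }x,y\text{ and }0\le\tau\le t\,.
\end{equation}
Sums, products, and positive multiples of moderate functions are moderate.

\begin{lemma}\label{lem:heat}
Let $\zeta$ be the bounded solution of $(\Box+\Lambda)\zeta=b$ with $\zeta(\cdot,0)=0$, where $b$ is bounded. For every $M$ there are $\Lambda_0$ and $C$ such that the following holds for $\Lambda\ge\Lambda_0$.

\noindent{\rm(a)} If $|b|\le V$ and $V$ satisfies \eqref{eq:moderate}, then $\Lambda|\zeta|+\sqrt\Lambda\,|\zeta'|\le CV$.

\noindent{\rm(b)} If $\|b\|=\int e^{-M|x|}|b|\,dx$, then $\int_0^T(\Lambda\|\zeta\|+\sqrt\Lambda\,\|\zeta'\|)\,dt\le C\int_0^T\|b\|\,dt$ for every $T$.
\end{lemma}

\begin{proof}
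The heat kernel $G_\tau$ satisfies $\int(G_\tau+\sqrt\tau\,|G_\tau'|)e^{M|y|}dy\le Ce^{C\tau}$. Insert this into Duhamel's formula, and use Fubini's theorem for (b).
\end{proof}

The next estimate admits a weight that decays as fast as the cline itself.

\begin{lemma}\label{lem:border}
Let $0<\kappa<k_*\le k$ and $\|b\|_a=\int e^{-(k_*+a)|y|}|b(y)|\,dy$. Suppose that $\zeta$, $b_1$, $b_2$ are bounded and
\[
 \Box\zeta+Q^0\zeta=b_1+b_2\,,\qquad Q^0=k^2\bigl(1-2\phi(1-\phi)\bigr)\,.
\]
Then, with $C$ independent of $\nu\in(0,1]$,
\[
 \int_{t_1}^T\|\zeta\|_\nu\,dt\le C\int_{t_1}^T\bigl(\|b_1\|_{-\kappa}+\nu^{-1}\|b_2\|_0\bigr)dt+C\|\zeta(\cdot,t_1)\|_{-\kappa}\,.
\]
\end{lemma}

\begin{proof}
The operator $-\partial_y^2+Q^0$ annihilates $e^{\mp ky}(2\pm\tanh(ky/2))$. Its Green function is therefore positive and at most $Ce^{-k|y-\tilde y|}$. Consequently, the decaying solution of $-\varpi''+Q^0\varpi=e^{-(k_*+\nu)|y|}$ satisfies
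\[
 0<\varpi(y)\le C\int e^{-k_*|y-\tilde y|-(k_*+\nu)|\tilde y|}\,d\tilde y\le Ce^{-k_*|y|}\min\{1+|y|,\nu^{-1}\}\,.
\]
Now test Kato's inequality $\Box|\zeta|+Q^0|\zeta|\le|b_1|+|b_2|$ with $\varpi$ and integrate in time.
\end{proof}

\subsection{The interaction functions}
Let $\phi_i$ and $\psi_i$ be the functions $\phi$ and $\psi$ with $k=k_i$. We set $F_{ii}=0$ and, for $i\neq j$,
\begin{equation}\label{eq:F}
 F_{ij}(d)=\frac{12k_j}{k_ir_{ij}}\int\phi_i'(y)^2\,\phi_j''(y-d)\,dy\,.
\end{equation}
After an integration by parts, the integral becomes
\[
 \int_0^\infty\bigl|\bigl(\phi_i'(y)^2\bigr)'\bigr|\,\bigl[\phi_j'(y-d)-\phi_j'(y+d)\bigr]dy\,.
\]
Since $\phi_j'$ is even and strictly decreasing on $(0,\infty)$, the function $F_{ij}$ is smooth and odd, and
\begin{equation}\label{eq:Fprop}
 F_{ij}(d)>0\ \text{ for }d>0\,,\qquad F_{ij}'(0)>0\,,\qquad\lim_{d\to\infty}F_{ij}(d)=0\,.
\end{equation}

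\section{Symmetric selection}\label{sec:sym}
Our main result concerns the case in which the two homozygotes at each locus are equally fit.

\begin{theorem}\label{thm:main}
Suppose that {\rm(A)} holds and $s_1=\dots=s_L=0$. For every $\delta\in(0,\frac12)$ there exists $\rho_0$ such that, for every $\rho\ge\rho_0$, system \eqref{eq:u} has a stationary solution $\hat u$ with the following properties.

\noindent{\rm(a)} For every solution $u$ whose initial data satisfy {\rm(F$_\delta$)}, there is $x_\infty\in\Reals$ such that
\[
 \lim_{t\to\infty}\ \sup_{x\in\Reals}|u(x,t)-\hat u(x-x_\infty)|=0\,.
\]
In particular, every stationary solution that satisfies {\rm(F$_\delta$)} is a translate of $\hat u$.

\noindent{\rm(b)} The clines of $\hat u$ have a common center: $\hat p_i(-x)=1-\hat p_i(x)\in(0,1)$ for every $i$. Uniformly on $\Reals$,
\[
 \hat p_i=\phi_i+O(\ep)\,,\qquad \hat p_i'=k_i\hat p_i(1-\hat p_i)\bigl(1+O(\ep)\bigr)\,,\qquad
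 \hat D_{ij}=\frac{2\hat p_i'\hat p_j'}{\rho r_{ij}}\bigl(1+O(\ep)\bigr)\,.
\]
\end{theorem}

\begin{remark}
1. The threshold $\rho_0$ is independent of the positions $a_i$. Clines of opposite orientation are covered by relabeling the alleles.

\noindent 2. The leading term of $\hat D_{ij}$ is the familiar quasi-linkage-equilibrium approximation \cite{BS,AGRS}. Part (b) justifies it, with small relative error, on the whole line.
\end{remark}

Until the end of the proof of Lemma \ref{lem:motion} we assume only (A), so that the results can be used again in Section \ref{sec:asym}. We fix
\[
 \kappa=\tfrac14\min_ik_i\,,\qquad\lambda=\tfrac18\min_ik_i^2\,,\qquad\nu=\ep^{3/4}\,,
\]
and a number $\theta\in(\frac12,1)$ such that $\theta k_i>k_j$ whenever $k_i>k_j$. We take $\ep$ so small that $\nu\le\min\{\kappa,1\}$.

\subsection{Estimates relative to the heterozygosities}
Put $v_I=\prod_{i\in I}v_i$ and
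\[
 z_i=p_i'-k_iv_i\,,\qquad R_{ij}=D_{ij}-\frac{2\ep k_ik_j}{r_{ij}}\,v_iv_j\,.
\]
The defect $z_i$ in the first-order equation for $\phi_i$ is known from the theory of kinks \cite{Bog}. From \eqref{eq:p} we get $\partial_tp_i=z_i'+k_im_iz_i+s_iv_i+f_i$. Applying $\partial_x-k_im_i$ and using $m_i^2=1-4v_i$, we find
\begin{equation}\label{eq:z}
 \Box z_i+Q_iz_i=f_i'-k_im_if_i\,,\qquad Q_i=k_i^2(1-2v_i)-s_im_i+2k_iz_i\,.
\end{equation}
Since $v_i\le\frac14$, the potential $Q_i$ is positive if $z_i$ and $s_i$ are small. Moreover,
\begin{gather}
 \Box v_i=m_i(\alpha_iv_i+f_i)+2(p_i')^2\,,\label{eq:v}\\
 (\Box+\rho r_{ij})R_{ij}=H_{ij}-2k_ik_jv_iv_j-\frac{2\ep k_ik_j}{r_{ij}}\bigl(v_i\Box v_j+v_j\Box v_i-2m_im_jp_i'p_j'\bigr)\,.\label{eq:R}
\end{gather}

Whenever Lemma \ref{lem:static} applies to $p_i(\cdot,t)$, we denote the zero of $\Xi$ by $\xi_i(t)$. It is $C^1$ by the implicit function theorem. We write
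\[
 \Phi_i=\phi_i(x-\xi_i)\,,\quad\Psi_i=\psi_i(x-\xi_i)\,,\quad w_i=p_i-\Phi_i\,,\quad\beta_i=\int\Phi_i'w_i\,dx\,,
\]
so that $\int\Psi_iw_i=0$. Differentiate this relation and $\beta_i$ in time, and integrate by parts using $\psi_i'=(k_i(1-2\phi_i)-\nu\tanh\nu y)\psi_i$. The result is
\begin{subequations}\label{eq:xi}
\begin{align}
 \dot\xi_i\int\Psi_ip_i'&=\int\Psi_i\,(2k_iz_iw_i-s_iv_i-f_i)-\nu\int\Psi_i\tanh\bigl(\nu(x-\xi_i)\bigr)z_i\,,\label{eq:xia}\\
 \dot\xi_i\int\Phi_i'p_i'&=\int\Phi_i'\,(2k_iz_iw_i-s_iv_i-f_i)+\dot\beta_i\,.\label{eq:xib}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:apriori}
There is a small $\eta>0$ with the following property. For every $\delta$ there are $T$ and $\ep_0$ such that, if $\ep\le\ep_0$, {\rm(F$_\delta$)} holds, and time is counted from $T$, then Lemma \ref{lem:static} applies to every $p_i(\cdot,t)$ for $t\ge0$. With $E=E(t)=\eta e^{-\lambda t}$ and $|I|\ge2$, we have
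\begin{subequations}\label{eq:est}
\begin{align}
 |z_i|&\le C\ep v_i+2E\,,\label{est:z}\\
 |D_I|+\sqrt\ep\,|D_I'|&\le C\ep(v_I+E)\,,\label{est:D}\\
 |R_{ij}|+\sqrt\ep\,|R_{ij}'|&\le C\ep(\ep v_iv_j+E)\,,\qquad|D_{ij}'|\le C(\ep v_iv_j+E)\,,\label{est:R}\\
 ce^{-(k_i+C\ep)|x-\xi_i|}-CE\le v_i&\le Ce^{-\theta k_i|x-\xi_i|}+CE\,,\label{est:v}\\
 |w_i|&\le C\ep e^{-2\kappa|x-\xi_i|}+CE\,.\label{est:w}
\end{align}
\end{subequations}
In addition, $|z_i'|\le C$ for $t\ge1$.
\end{proposition}

\begin{proof}
The smallness conditions on $\eta$ below involve only $L$ and the $k_i$. The constants in \eqref{eq:est} may depend on $\eta$.

\emph{Step 1: the initial phase.} By \eqref{eq:percap} and heat kernel bounds, $|p_i'|\le C(1+t^{-1/2})$, and $\|p_i(\cdot,t)\|_{C^{1,1/2}}\le C$ for $t\ge1$. Induction on $|I|\ge2$ gives
\begin{equation}\label{eq:unweighted}
 |D_I|+\sqrt\ep\,|D_I'|\le C\ep\quad\text{for }t\ge1+|I|/L\,.
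\end{equation}
Indeed, the bound for smaller sets shows that $|H_I|\le C$ for $t\ge1+(|I|-1)/L$. Lemma \ref{lem:heat}(a) applies from this time on with constant $V$, and the contribution of the initial value is exponentially small in $\rho$.

Duhamel's formula on $[t/2,t]$ and \eqref{eq:Hij} yield $|D_{ij}|\le e^{-\rho r_{ij}t/2}+C\ep(1+1/t)$. Since also $|D_{ij}|\le1$, we get $\int_0^T\|f_i\|_\infty dt\to0$ as $\ep\to0$. Let $q_i$ solve \eqref{eq:q} with $q_i(\cdot,0)=p_i(\cdot,0)$. By Gronwall's inequality,
\begin{equation}\label{eq:finite}
 \sup_{t\le T}\|p_i(\cdot,t)-q_i(\cdot,t)\|_\infty\to0\quad\text{as }\ep\to0
\end{equation}
for each fixed $T$, uniformly in the data. By Lemma \ref{lem:FM} and interpolation with the $C^{1,1/2}$ bound, we can choose $T\ge2$ and then $\ep_0$ so that $p_i(\cdot,T)$ takes the value $\frac12$ and $\|z_i(\cdot,T)\|_\infty\le\eta$. From now on time is counted from $T$.

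Set $V_i=v_i+E$ and $V_I=\prod_{i\in I}V_i$. Consider an interval $[0,t^*]$ on which every $p_i$ takes the value $\frac12$ and
\begin{equation}\label{eq:boot}
 |z_i|\le\eta v_i+2E\,,\qquad|D_I|\le V_I\quad(|I|\ge2)\,.
\end{equation}
For small $\ep$, these conditions hold at $t=0$. We shall improve both inequalities.

\emph{Step 2: the disequilibria.} By \eqref{eq:boot}, $|V_i'|\le|p_i'|\le CV_i$. By \eqref{eq:percap} and \eqref{eq:v}, $\Box V_i\ge-CV_i$. Comparison gives, for $\tau<t$,
\[
 V_i(x,t)\ge e^{-C(t-\tau)}\,V_i(y,\tau)\int G_{t-\tau}(x-\tilde y)\,e^{-C|\tilde y-y|}\,d\tilde y\,.
\]
By Jensen's inequality, $V_i$ is moderate, uniformly in $\ep$ and $t^*$. This Harnack inequality takes the place of the one used in \cite{SLB}. We claim that
\begin{equation}\label{eq:DV}
 |D_I|+\sqrt\ep\,|D_I'|\le C\ep V_I\qquad(|I|\ge2)\,.
\end{equation}
If this is known for smaller sets, then \eqref{eq:percap} and \eqref{eq:boot} show that each term of $H_I$ is $O(V_I)$. By \eqref{eq:unweighted}, the initial value contributes at most $C\ep e^{-\rho r_It}\le C\ep E^L\le C\ep V_I$. Hence, \eqref{eq:DV} follows from Lemma \ref{lem:heat}(a) by induction.

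\emph{Step 3: the defects.} We omit the index $i$. Since $|z|\le3\eta$, Lemma \ref{lem:static} applies and $\|w\|_{C^1}\le C\eta$. By \eqref{eq:xia} and \eqref{eq:unweighted}, $|\dot\xi|\le C(\eta+\ep)$. These two constants do not depend on $\eta$. Because $v'=m(kv+z)$, for small $\eta$ we have $\sgn(x-\xi)\,v'\le-\theta kv+2E$ outside a fixed neighborhood of $\xi$. This proves the upper bound in \eqref{est:v}. Define
\[
 \Theta=\sum_{j\in\N}\tanh\bigl(\kappa(x-\xi_j)\bigr)\,.
\]
Then $v_j\le C(\Theta'+E)$ for all $j$, and $|\Box\Theta|\le(2\kappa+\max_j|\dot\xi_j|)\Theta'$.

Let $\cL=\Box+Q$. For small $\eta$ and $\ep$ we have $Q\ge k^2/4\ge2\lambda$. From \eqref{eq:v} and \eqref{eq:boot},
\[
 \cL v=4k^2v^2+6kvz+2z^2+mf\ge3k^2v^2-C(E+|f|)\,.
\]
The function $n=vm$ satisfies $n'=(1-6v)p'$ and $\Box n=(1-6v)(\alpha v+f)+6m(p')^2$. The terms of first order in $v$ cancel in $\cL n$, because $\alpha v+(k^2-sm)n=4sv^2$. Therefore,
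\[
 |\cL n|\le C(v^2+E+|f|)\,,\qquad n'\ge(k-\eta)v-6kv^2-2E\,.
\]
Put $\Gamma=Mv-n\Theta$. For a sufficiently large constant $M\ge L+1$, we obtain $v\le\Gamma\le Cv$ and
\begin{equation}\label{eq:barrier}
 \cL\Gamma=M\cL v-\Theta\cL n+2n'\Theta'-n\Box\Theta\ge kv\Theta'-C(E+|f|)\,.
\end{equation}
Here we used $2\kappa+2\eta+\max_j|\dot\xi_j|\le k$.

Fix a large constant $\Lambda$, and let $(\Box+\Lambda)\zeta=f$ with $\zeta(\cdot,0)=0$. By \eqref{eq:DV} and Lemma \ref{lem:heat}(a),
\[
 |f|+|\zeta'|\le C\ep V\sum_jV_j\le C\ep(v\Theta'+E)\,.
\]
By \eqref{eq:z}, $\cL(z-\zeta')=-kmf+(\Lambda-Q)\zeta'$, which obeys the same bound. In view of \eqref{eq:barrier} and $\cL E\ge\lambda E$, we have $\cL(M_1\ep\Gamma+E)\ge|\cL(z-\zeta')|$ if first $M_1$ is chosen large and then $\ep$ small. Since $|z|\le E$ at $t=0$, the maximum principle yields $|z-\zeta'|\le M_1\ep\Gamma+E$. Thus,
\begin{equation}\label{eq:zimproved}
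 |z|\le C\ep v+\tfrac32E\,.
\end{equation}

\emph{Step 4: conclusion.} For small $\ep$, \eqref{eq:DV} and \eqref{eq:zimproved} improve \eqref{eq:boot} by a positive margin that is uniform in $x$. Moreover, $p_i$ is uniformly close to $\Phi_i$, and the solution is continuous in time in the $C^1$ norm. Hence, $t^*$ can be taken arbitrarily large. This proves \eqref{est:z} and \eqref{est:D}.

The right-hand side of \eqref{eq:R} is now $O(\ep V_iV_j+E)$, so Lemma \ref{lem:heat}(a) gives the first bound in \eqref{est:R}. The second follows from it and the definition of $R_{ij}$. The logarithmic derivative of $v_i+2E/k_i$ is at most $k_i+C\ep$ in modulus, which gives the lower bound in \eqref{est:v}. Lemma \ref{lem:static}, \eqref{est:z}, and \eqref{est:v} imply \eqref{est:w}. Finally, $z_i$ and $\Box z_i$ are bounded by $C$, whence $|z_i'|\le C$ for $t\ge1$.
\end{proof}

We call a solution \emph{admissible} if it has the properties listed in Proposition \ref{prop:apriori}. In the rest of this section, all solutions are admissible and $\ep$ is sufficiently small.

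\subsection{Motion of the clines}
\begin{lemma}\label{lem:motion}
For every $i$,
\begin{equation}\label{eq:motion}
 \dot\xi_i=-\frac{s_i}{k_i}+\ep\sum_{j}F_{ij}(\xi_j-\xi_i)+O(\ep^2+E)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\psi_i-\phi_i'|\le\nu^2y^2\phi_i'$ and $\nu^2\le\ep$. Hence, by \eqref{est:w} and an integration by parts,
\begin{equation}\label{eq:mass}
 \int\Psi_ip_i'=\frac{k_i}6+O(\ep+E)\,,\qquad\int\Phi_i'p_i'=\frac{k_i}6+O(\ep+E)\,.
\end{equation}
By \eqref{eq:est}, the two terms of \eqref{eq:xia} that contain $z_i$ are $O(\ep^2+E)$. With the same error, $s_iv_i$ equals $s_i\Phi_i'/k_i$, and $\alpha_jD_{ij}$ equals $-2\ep k_jr_{ij}^{-1}\Phi_i'\Phi_j''$. Now use \eqref{eq:F}.
\end{proof}

From here on, $s_1=\dots=s_L=0$. Formula \eqref{eq:motion} says nothing about the attraction of distant clines. For these we introduce
\[
 A_{il}=-\frac6{\ep k_i}\int\Phi_i'\,\alpha_lD_{il}\,dx\,,\qquad\omega_{il}=\int\Phi_i'\,v_iv_l\,dx\,.
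\]

\begin{lemma}\label{lem:attract}
There are $d_*>1$ and $c_*>0$, independent of $\ep$, such that $A_{il}\ge c_*\omega_{il}-CE$ whenever $\xi_l-\xi_i\ge d_*$.
\end{lemma}

\begin{proof}
Let $\Pi=\Phi_i'v_iv_l$. By \eqref{est:R} and \eqref{est:w},
\[
 A_{il}=\frac{12k_l^3}{r_{il}}\int\Pi\,(1-2\Phi_l)+O(\ep\omega_{il}+E)\,.
\]
By \eqref{est:z} and \eqref{est:w},
\begin{equation}\label{eq:Pi}
 \Pi'=B\Pi+O(\ep\Pi+E\Phi_i')\,,\qquad B=2k_i(1-2\Phi_i)+k_l(1-2\Phi_l)\,.
\end{equation}
Integration gives $\int B\Pi=O(\ep\omega_{il}+E)$. Since $(2k_i+k_l)(1-2\Phi_l)=B+4k_i(\Phi_i-\Phi_l)$, it suffices to bound $\int\Pi(\Phi_i-\Phi_l)$ from below.

For large $d_*$, we have $B\le-k_i$ on $[\xi_l,\infty)$ and $B\ge k_l/2$ on $(-\infty,\xi_i]$. By \eqref{eq:Pi}, the integral of $\Pi$ over these half-lines is at most $C(\Pi(\xi_i)+\Pi(\xi_l)+E)$. Because $|\Pi'|\le C(\Pi+E)$, it follows that
\[
 \omega_{il}\le C_1\int_{\xi_i}^{\xi_l}\Pi+CE\,,
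\]
where $C_1$ is independent of large $d_*$. As $d_*\to\infty$, we have $\Phi_i-\Phi_l\ge\frac13$ on $[\xi_i,\xi_l]$ and $\Phi_i-\Phi_l\ge-o(1)$ on $\Reals$. Hence, $\int\Pi(\Phi_i-\Phi_l)\ge\omega_{il}/(4C_1)-CE$ for large $d_*$.
\end{proof}

\subsection{Clusters of clines}
We call a nonempty set $K\subseteq\N$ a \emph{cluster} of $u$ if, for some $t_1\ge1$,
\[
 \ell(t):=\max_{i,j\in K}|\xi_i(t)-\xi_j(t)|\le1\quad\text{for all }t\ge t_1\,.
\]
We have to show that the interactions within a cluster cannot outweigh the attraction by distant clines, however weak that is. Let $(\pi_i)_{i\in K}$ be the stationary distribution of the Markov chain on $K$ with jump rates $F_{ij}'(0)$. Then $\pi_i>0$ and, because the $F_{ij}$ are odd,
\begin{equation}\label{eq:pi}
 \sum_{i,j\in K}\pi_iF_{ij}(\xi_j-\xi_i)=O(\ell^3)\,.
\end{equation}
We define
\[
 X=\sum_{i\in K}\pi_i\xi_i\,,\qquad\omega=\sum_{i\in K,\ l\notin K}\omega_{il}\,,\qquad h=\ell+\omega+\ep^{-1}\sum_{i\in K}|\dot\xi_i|\,.
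\]
For bounded nonnegative functions of time, we write $a\lesssim b$ if
\[
 \int_{t_1}^Ta\,dt\le C\int_{t_1}^Tb\,dt+C'\quad\text{for all }T\ge t_1\,.
\]
The constant $C'$ may depend on $\ep$ and on the solutions, but not on $T$. In particular, any multiple of $E$ is $\lesssim0$.

We use the coordinate $y=x-X(t)$, the function $\chi=e^{-2\kappa|y|}$, and the norms $\|\cdot\|_a$ of Lemma \ref{lem:border} with $k_*=\min_{i\in K}k_i$. Note that $\|1\|_{-\kappa}\le C$ and $\|\chi b\|_{-\kappa}\le\|b\|_\nu\le\|b\|_0$. For $i\in K$ and $I\subseteq K$ with $|I|\ge2$, \eqref{eq:est} gives
\begin{equation}\label{eq:local}
 v_i+|p_i'|\le C(\chi+E)\,,\qquad|z_i|+|w_i|+|D_I|+\sqrt\ep\,|D_I'|\le C(\ep\chi+E)\,.
\end{equation}
Furthermore,
\begin{equation}\label{eq:ext}
 \|v_iv_l\|_0+\|v_iv_jv_l\|_{-\kappa}\le C(\omega+E)\qquad(i,j\in K,\ l\notin K)\,.
\end{equation}
By \eqref{eq:local}, it is enough to check the first norm. If $k_i=k_*$, it is at most $C\omega_{il}$. Otherwise, choose $i_*\in K$ with $k_{i_*}=k_*$. By \eqref{est:v} and the choice of $\theta$, we have $v_i\le C(v_{i_*}+E)$, which brings us back to the first case.

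Let $K$ be a cluster of two solutions $u$ and $\tilde u$, with a common $t_1$. We express each solution in its own coordinate $y$, and write $\df{b}=b-\tilde b$ for the difference of corresponding quantities. Set $\bar h=h+\tilde h$, $\bar\omega=\omega+\tilde\omega$, and
\[
 W=\sum_{i\in K}\|\df{w_i}\|_\nu\,,\quad Z=\sum_{i\in K}\|\df{z_i}\|_\nu\,,\quad
 \cD=\sum_{I\subseteq K,\,|I|\ge2}\bigl(\|\df{D_I}\|_{-\kappa}+\sqrt\ep\,\|\df{D_I'}\|_{-\kappa}\bigr)\,.
\]

\begin{lemma}\label{lem:diff}
We have $\cD\lesssim\ep\bar h$ and
\begin{equation}\label{eq:diff}
 W+Z+\ep^{-1}\sum_{i,j\in K,\,i\ne j}\|\df{R_{ij}}\|_{-\kappa}\lesssim\ep^{1/2}\bar h+\ep^{1/4}\bar\omega\,.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in K$ we have $|\df{p_i}|\le|\df{w_i}|+C\bar h$ and $|\df{p_i'}|\le C|\df{p_i}|+|\df{z_i}|$. Therefore,
\begin{equation}\label{eq:dp}
 \|\chi\df{p_i}\|_{-\kappa}+\|\chi\df{p_i'}\|_{-\kappa}\le C(W+Z+\bar h)\,.
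\end{equation}
In the moving coordinate, the right-hand sides of \eqref{eq:D}, \eqref{eq:z}, and \eqref{eq:R} acquire the terms $\dot XD_I'$, $\dot Xz_i'$, and $\dot XR_{ij}'$, each of which is $O(\ep h)$. We call a term \emph{external} if it involves a locus $l\notin K$. External terms are estimated separately for the two solutions. The differences of all other terms are expanded one factor at a time.

\emph{The profiles.} With $\phi_i=\phi_i(y)$, we have
\[
 w_i'-k_i(1-2\phi_i)w_i=b:=z_i-k_iw_i^2-2k_i(\Phi_i-\phi_i)w_i\,,
\]
and $|\df b|\le|\df{z_i}|+C\ep(|\df{w_i}|+\bar h)+CE$ by \eqref{eq:local}. Thus, $\df{w_i}=a\phi_i'+\zeta$, where $a=a(t)$ and
\[
 \zeta(y)=\int_0^y\frac{\phi_i'(y)}{\phi_i'(\tilde y)}\,\df b(\tilde y)\,d\tilde y\,.
\]
The kernel is at most $4e^{-k_i|y-\tilde y|}$ and the weight decreases in $|y|$, so $\|\zeta\|_\nu\le C\|\df b\|_\nu$. The relation $\int\Psi_iw_i=0$ gives $\int\psi_i(y)\df{w_i}\,dy=O(\ep\bar h+E)$. Since $\psi_i\le Ce^{-(k_*+\nu)|y|}$, we get $|a|\le C(\|\zeta\|_\nu+\ep\bar h+E)$. After absorbing $C\ep W$, we arrive at
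\begin{equation}\label{eq:dW}
 W\lesssim Z+\ep\bar h\,.
\end{equation}

\emph{The disequilibria.} For $I\subseteq K$, the external terms of $H_I$ are $O(\ep v_Iv_l+E)$. Every other term is either $p_i'p_j'$ or contains a factor $D_J$ or $D_J'$ with $J\subseteq K$ and $|J|\ge2$. By \eqref{eq:local} and $\rho|D_J|\le C$, their differences are bounded by
\[
 C\chi\sum_{i\in K}\bigl(|\df{p_i}|+|\df{p_i'}|\bigr)+C\sum_{J\subseteq K}\bigl(|\df{D_J}|+|\df{D_J'}|\bigr)+CE\,.
\]
Lemma \ref{lem:heat}(b), \eqref{eq:ext}, and \eqref{eq:dp} give $\cD\lesssim\ep(W+Z+\bar h+\ep^{-1/2}\cD)$. Hence,
\begin{equation}\label{eq:dD}
 \cD\lesssim\ep(W+Z+\bar h)\,.
\end{equation}
In \eqref{eq:R}, the terms of order one cancel, because $p_i'p_j'-k_ik_jv_iv_j=k_iv_iz_j+k_jv_jz_i+z_iz_j$. The difference of this expression is at most $C\chi\sum_{a\in\{i,j\}}(|\df{z_a}|+\ep|\df{p_a}|)+CE$. Each remaining term of \eqref{eq:R} contains a factor $\ep$ or $D_J$, and none contains $D_J'$. Its external terms are $O(\ep v_iv_jv_l+E)$. The same argument therefore yields
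\begin{equation}\label{eq:dR}
 \ep^{-1}\|\df{R_{ij}}\|_{-\kappa}\lesssim Z+\cD+\ep(W+\bar h)\,.
\end{equation}

\emph{The defects.} With $Q^0$ as in Lemma \ref{lem:border}, equation \eqref{eq:z} reads
\[
 \Box z_i+Q^0z_i=2k_i^2\bigl(v_i-\phi_i(1-\phi_i)\bigr)z_i-2k_iz_i^2+f_i'-k_im_if_i+\dot Xz_i'\,.
\]
Write the difference of the right-hand sides as $b_1+b_2$, where $b_2$ collects the external terms. These are $O(\ep v_iv_l+E)$ by \eqref{est:D} and \eqref{est:R}, so $\|b_2\|_0\le C(\ep\bar\omega+E)$. Using $|v_i-\phi_i(1-\phi_i)|\le C((\ell+\ep)\chi+E)$, \eqref{eq:local}, and \eqref{eq:dp}, we obtain
\[
 \|b_1\|_{-\kappa}\le C\bigl(\ep^{1/2}(W+Z+\bar h)+\ep^{-1/2}\cD+E\bigr)\,.
\]
Since $\ep/\nu=\ep^{1/4}$, Lemma \ref{lem:border} and \eqref{eq:dD} give $Z\lesssim\ep^{1/2}(W+Z+\bar h)+\ep^{1/4}\bar\omega$. Together with \eqref{eq:dW}--\eqref{eq:dR}, this proves the lemma for small $\ep$.
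\end{proof}

Because all $s_i$ vanish, the \emph{mirror image} $\tilde u_g(x,t)=u_{\mathbf1-g}(-x,t)$, where $\mathbf 1=(1,\dots,1)$, is again an admissible solution. It has $\tilde\xi_i=-\xi_i$, $\tilde h=h$, and $\tilde\omega=\omega$. The functions $v_i$, $z_i$, and $R_{ij}$ are reflected, whereas $w_i$ and $m_i$ are reflected and change sign.

\begin{proposition}\label{prop:cluster}
For every cluster $K$, we have $h\lesssim\omega$ and
\begin{equation}\label{eq:drift}
 \Bigl|\dot\xi_i-\frac6{k_i}\dot\beta_i-\ep\sum_{j\in K}F_{ij}(\xi_j-\xi_i)-\ep\sum_{l\notin K}A_{il}\Bigr|\lesssim\ep^{5/4}\omega\qquad(i\in K)\,.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:diff} to $u$ and its mirror image. Fix $i\in K$, let $\Psi$ stand for $\Psi_i$ or $\Phi_i'$, and let $j$ range over $K\setminus\{i\}$. Put $P_j(p_i,p_j)=2k_ik_j^3r_{ij}^{-1}m_jv_iv_j$. Without the external terms, the first integral on the right of \eqref{eq:xia} or \eqref{eq:xib} equals $e+\ep\sum_j\int\Psi P_j(\Phi_i,\Phi_j)$, where
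\[
 e=\int\Psi\Bigl(2k_iz_iw_i+\sum_jk_j^2m_jR_{ij}+\ep\sum_j\bigl(P_j(p_i,p_j)-P_j(\Phi_i,\Phi_j)\bigr)\Bigr)\,.
\]
For $\Psi=\Phi_i'$, we have $\int\Psi P_j(\Phi_i,\Phi_j)=\frac{k_i}6F_{ij}(\xi_j-\xi_i)$. Replacing $\Phi_i'$ by $\Psi_i$ changes this by an odd function of $\xi_j-\xi_i$ with derivative $O(\nu^2)$, hence by $O(\nu^2\ell)$.

The mirror image has $\tilde e=-e$, so $e=\frac12\df e$. We write
\[
 P_j(p_i,p_j)-P_j(\Phi_i,\Phi_j)=\int_0^1\nabla P_j(\Phi_i+\tau w_i,\Phi_j+\tau w_j)\cdot(w_i,w_j)\,d\tau
\]
and note that the gradient is $O(\chi+E)$. Moreover, $\Psi\le Ce^{-k_*|y|}$ and $|\df\Psi|\le C\ell e^{-k_*|y|}$. Expanding $\df e$ and using \eqref{est:R}, \eqref{eq:local}, and \eqref{eq:diff}, we find
\[
 |e|\le C\Bigl(\ep(W+Z)+\sum_j\|\df{R_{ij}}\|_{-\kappa}+\ep^2\ell+E\Bigr)\lesssim\ep^{5/4}h\,.
\]
By \eqref{eq:mass}, both left-hand sides of \eqref{eq:xi} equal $\frac{k_i}6\dot\xi_i+O(\ep^2h+E)$. Thus, \eqref{eq:xib} yields \eqref{eq:drift} with $h$ in place of $\omega$.

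It remains to prove $h\lesssim\omega$, for which we use \eqref{eq:xia}. Its external terms are $O(\ep\omega+E)$, because $\Psi_i\le\Phi_i'$. The function $\psi_i(y)\tanh\nu y$ is odd, and $\df{z_i}(y)=z_i(y)-z_i(-y)$. Hence, the modulus of the last term of \eqref{eq:xia} is at most
\[
 C\nu(Z+\ep\ell+E)\lesssim\ep^{5/4}h+\ep\omega\,.
\]
We conclude that
\[
 e_i:=\ep^{-1}\dot\xi_i-\sum_{j\in K}F_{ij}(\xi_j-\xi_i)\quad\text{satisfies}\quad|e_i|\lesssim\ep^{1/4}h+\omega\,.
\]
By \eqref{eq:Fprop}, $F_{ij}(d)\ge cd$ on $[0,1]$ for $i\ne j$. Considering the largest and the smallest $\xi_i$ in $K$, we get $\ep^{-1}\dot\ell\le-c\ell+2\max_i|e_i|$ almost everywhere. Integration gives $\ell\lesssim\ep^{1/4}h+\omega$. Since $\ep^{-1}|\dot\xi_i|\le C\ell+|e_i|$, we obtain $h\lesssim\ep^{1/4}h+\omega$, and so $h\lesssim\omega$.
\end{proof}

\subsection{Global convergence}
We first show that the clines eventually form well-separated clusters.

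\begin{lemma}\label{lem:partition}
Let $\ell_0\in(0,1]$. If $\ep$ is sufficiently small, depending on $\ell_0$ but not on the solution, then there is a partition of $\N$ such that, for all large $t$, $|\xi_i-\xi_j|\le\ell_0$ if $i$ and $j$ are in the same block, and $|\xi_i-\xi_j|\ge d_*$ otherwise.
\end{lemma}

\begin{proof}
Starting from $\ell_0$, define recursively for $0\le n<L$
\[
 \mu_n=\min\{F_{ij}(d):i\ne j,\ \ell_0/2\le d\le\ell_n\}>0\,,\qquad\ell_{n+1}=2\ell_n+d_n\,,
\]
where $d_n\ge d_*$ is so large that $L|F_{ij}(d)|\le\mu_n/4$ for $|d|\ge d_n$. Take $\ep$ so small that the error in \eqref{eq:motion} is at most $\frac14\ep\min_n\mu_n$ once $E\le\ep^2$. At that time we begin stage $0$ with the partition into singletons.

Stage $n$ begins with $L-n$ blocks of diameter at most $\ell_n$. It lasts as long as positions in different blocks are more than $d_n$ apart. During this stage, \eqref{eq:motion} shows that a diameter in $[\ell_0/2,\ell_n]$ decreases at a rate of at least $\ep\mu_n$. If the stage ends, we unite two blocks that are within distance $d_n$ and begin stage $n+1$. Since there are at most $L$ stages, one of them lasts forever. Its partition has the required properties.
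\end{proof}

\begin{proposition}\label{prop:merge}
For every admissible solution, $\N$ is a cluster and $\int^\infty h\,dt<\infty$. In particular, all $\xi_i(t)$ converge to a common limit $x_\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:partition} with a constant $\ell_0$ to be chosen, and suppose that there are at least two blocks. Their order on the line is eventually fixed. Let $K$ be the leftmost one. We multiply the expression in \eqref{eq:drift} by $\pi_i$, sum over $i\in K$, and integrate in time. The $\beta_i$ are bounded. By \eqref{eq:pi} and Proposition \ref{prop:cluster}, the terms with $F_{ij}$ contribute at most $C\ep\ell_0^2\ell\lesssim\ep\ell_0^2\omega$ in modulus. Lemma \ref{lem:attract} applies to every $A_{il}$. Therefore,
\[
 X(T)\ge\ep\bigl(c_*\min_{i\in K}\pi_i-C\ell_0^2-C\ep^{1/4}\bigr)\int_{t_1}^T\omega\,dt-C'\,,
\]
where $C$ does not depend on $\ell_0$. We fix $\ell_0$ and then take $\ep$ so small that the bracket is positive for every $K\subseteq\N$. Thus,
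\begin{equation}\label{eq:X}
 X(T)\ge c\ep\int_{t_1}^T\omega\,dt-C'\,.
\end{equation}
In particular, the leftmost block is bounded below. The same argument for the mirror image shows that the rightmost block is bounded above. So all $\xi_i$ are bounded, and \eqref{est:v} gives $\liminf_{t\to\infty}\omega>0$. Then \eqref{eq:X} forces $X(T)\to\infty$, which is a contradiction.

Hence, there is only one block. For $K=\N$ we have $\omega=0$, so $h$ is integrable by Proposition \ref{prop:cluster}. Integrability of the $\dot\xi_i$ and of $\ell$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ and $\tilde u$ be admissible. By Proposition \ref{prop:merge} and Lemma \ref{lem:diff} with $K=\N$, the function $W+\cD$ is integrable in time. For fixed $\ep$ it is uniformly continuous, so it tends to zero. Because $u$ is a polynomial in the $p_i$ and $D_I$, and the solutions are equicontinuous in $x$, we obtain
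\begin{equation}\label{eq:sync}
 u(\cdot+x_\infty,t)-\tilde u(\cdot+\tilde x_\infty,t)\to0\quad\text{as }t\to\infty\,,
\end{equation}
locally uniformly. By \eqref{est:w}, for large $t$ both solutions are close to fixation of the gamete $\mathbf 0$ on the far left and of $\mathbf1$ on the far right. Hence, the convergence is uniform.

Fix one admissible solution $u$. For every $\tau>0$, the solution $\tilde u=u(\cdot,\cdot+\tau)$ is admissible, and $\tilde x_\infty=x_\infty$. By parabolic regularity, $u(\cdot+x_\infty,\cdot+t_n)$ converges locally, with all derivatives, along some sequence $t_n\to\infty$. By \eqref{eq:sync}, the limit $\hat u$ is stationary. It satisfies \eqref{eq:est} with $E=0$ and $\xi_i=0$, and is therefore admissible.

By Proposition \ref{prop:apriori}, every solution with (F$_\delta$) is admissible after a shift of time. Thus, \eqref{eq:sync} with $\tilde u=\hat u$ proves (a). Applying \eqref{eq:sync} to $\hat u$ and its mirror image shows that they are equal, so $\hat p_i(-x)=1-\hat p_i(x)$. The other statements in (b) follow from \eqref{eq:est} with $E=0$.
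\end{proof}

\section{Asymmetric selection}\label{sec:asym}
Now let one homozygote at locus $1$ be fitter than the other. In isolation, its cline would travel with velocity $-s_1/k_1$. We ask whether the remaining loci can hold it back after secondary contact, i.e., for the initial data
\begin{equation}\label{eq:contact}
 u_{\mathbf0}(x,0)=1\ \text{ for }x<0\,,\qquad u_{\mathbf1}(x,0)=1\ \text{ for }x>0\,.
\end{equation}
We assume that the loci $2,\dots,L$ are symmetric and exchangeable:

\smallskip
\noindent{\bf (E)} $s_1=\sigma/\rho$ for a fixed $\sigma\in\Reals$, $s_2=\dots=s_L=0$, $S_2=\dots=S_L$, and the $\gamma_J$ are invariant under permutations of $\{2,\dots,L\}$.
\smallskip

\noindent The condition on the $\gamma_J$ holds, for instance, for unlinked loci, and it is void if $L=2$. By uniqueness of solutions, $p_2=\dots=p_L$. For large $\rho$ and $t$, Proposition \ref{prop:apriori} shows that there is exactly one point $x_i(t)$ at which $p_i=\frac12$. Define
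\[
 \mathcal F=(L-1)F_{12}+F_{21}\,,\qquad\sigma^*=k_1\max_{d>0}\mathcal F(d)\,.
\]

\begin{theorem}\label{thm:escape}
Suppose that {\rm(A)}, {\rm(E)}, and \eqref{eq:contact} hold, and let $\rho$ be sufficiently large, depending on $\sigma$.

\noindent{\rm(a)} If $|\sigma|<\sigma^*$, the first cline stays with the others: $\limsup_{t\to\infty}|x_1(t)-x_2(t)|<\infty$.

\noindent{\rm(b)} If $|\sigma|>\sigma^*$, it escapes: $\liminf_{t\to\infty}|x_1(t)-x_2(t)|/t>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:static}, $x_i-\xi_i$ is bounded. By Lemma \ref{lem:motion}, $d=\xi_2-\xi_1$ satisfies
\[
 \dot d=\ep\bigl(\sigma/k_1-\mathcal F(d)\bigr)+O(\ep^2+E)\,.
\]
Since $\mathcal F$ is odd, this proves (b).

For (a), choose $0<b_1<b_2$ such that $\mathcal F>|\sigma|/k_1$ on $[b_1,b_2]$. For small $\ep$, the time derivative of $|d|$ is at most $CE$ whenever $|d|\in[b_1,b_2]$. Choose $t_2$, independent of $\ep$, such that $C\int_{t_2}^\infty E\,dt<b_2-b_1$. For the data \eqref{eq:contact}, the functions $q_i-\frac12$ in \eqref{eq:finite} are odd in $x$. Hence, $\Xi(0)\to0$ at time $t_2$ as $\ep\to0$, and Lemma \ref{lem:static} gives $\xi_i(t_2)\to0$. For small $\ep$ we thus have $|d(t_2)|<b_1$, and $|d|$ can never reach $b_2$ afterwards.
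\end{proof}

\begin{remark}
If all $S_i$ equal $S$, rescaling \eqref{eq:F} shows that the critical value of $|s_1|$ is, to leading order,
\[
 \frac{\sigma^*}{\rho}=\frac{12LS^2}{\rho r_{12}}\ \max_{d>0}\int\varphi'(y)^2\varphi''(y-d)\,dy\,,\qquad\varphi(y)=\frac1{1+e^{-y}}\,.
\]
It is proportional to the number of loci and to the square of the heterozygote disadvantage, and inversely proportional to the recombination rate.
\end{remark}

\section{Discussion}\label{sec:disc}
For symmetric underdominance and strong recombination, Theorem \ref{thm:main} confirms the prediction that clines attract each other. In the limit $\rho=\infty$, every arrangement of the $L$ clines is stationary. For large finite $\rho$, this $L$-parameter family collapses to the translates of a single multilocus cline, and no initial spacing prevents the collapse. By Theorem \ref{thm:escape}, the symmetry assumption cannot simply be dropped: an asymmetry of order $1/\rho$ is already enough to break the coupling.

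Our results have several limitations. The threshold $\rho_0$ is not explicit, and it depends on the number of loci. We therefore say nothing about tight linkage, or about the regime of many loci in which the total selection is comparable to recombination \cite{B83}. The threshold also depends on $\delta$, but only through Step 1 of the proof of Proposition \ref{prop:apriori}. To remove this dependence, one would have to follow the slow annihilation of several widely spaced transitions at the same locus. In Theorem \ref{thm:escape}(a), we proved that the clines stay at a bounded distance, but not that the solution converges to a traveling wave, and the borderline case $|\sigma|=\sigma^*$ is left open. Without exchangeability, \eqref{eq:motion} remains valid and reduces the question of escape, at leading order, to a system of ordinary differential equations.

It would be interesting to admit epistasis, which underlies Dobzhansky--Muller incompatibilities, and to combine the present setting with that of \cite{SLB}. The latter would address the hypothesis that hybrid zones are trapped by clines under environmental selection \cite{Bierne}.

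\end{document}
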